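\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Eu}{\widetilde{Eu}}
\newcommand{\Spec}{\mathbf{Spec}}
\newcommand{\Proj}{\mathbf{Proj}}
\newcommand{\uHom}{\underline{Hom}}
\newcommand{\RMgn}{\mathbb{R}\bar{\mathcal{M}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Euler series and Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This note concerns the virtual class that To\"en and Vezzosi attach to the zero locus of a section of a two-term perfect complex on a quasi-smooth derived Deligne-Mumford stack. The class is defined as a Laurent series, and they prove that it is a rational function with poles only at $0$ and $\pm 1$. We give a shorter proof. The graded module behind the series is the cohomology of an explicit finite module over a polynomial ring, and its Hilbert function is computed by Riemann-Roch on a single projective cone. No global resolution, splitting principle or Chow envelope is needed, and we obtain a sharp bound on the order of the poles at $\pm 1$. We end with the application to vector fields on moduli of stable maps.
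\end{abstract}

\tableofcontents

\section*{Introduction}

This note belongs to the enumerative study of algebraic trajectories of vector fields, begun by To\"en and Vezzosi in \cite{TV}. Its subject is the result on which their numerical invariants rest, the existence of virtual classes as rational functions (\cite[Lemma 2.1.1 and Prop. 2.2.1]{TV}). We prove it again, in the same generality, by a simpler argument. \\

Let $X$ be a quasi-smooth derived Deligne-Mumford stack, $E$ a perfect complex of amplitude $[0,1]$ on $X$, and $s$ a section of $E$. The derived zero locus $Z$ of $s$ need not be quasi-smooth, and $\OO_Z$ may have infinitely many cohomology sheaves, so that their alternating sum has no meaning. The substitute proposed in \cite{TV} is, up to a sign and Todd factors, the series
$$\sum_i \tau_Z\big[\underline{Ext}^i_{\OO_X}(\OO_Z,\det(E)^{-1})\big]\,t^i,$$
where $\tau_Z$ is the Riemann-Roch transformation. Two facts make it useful. The $Ext$ sheaves form a module of finite type over $Sym(H^1(E))$, and the series of any such module is rational, with poles only at $0$ and $\pm1$ (Theorem \ref{main}).

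The only earlier proof we know is that of \cite{TV}. It obtains finiteness by Koszul duality and an argument on thick subcategories, following \cite[Appendix D]{AG}. For rationality it first assumes the resolution property and presents $E$ by two vector bundles. It then uses homotopy invariance of equivariant $G$-theory, the projection formula and the splitting principle to reduce to a line bundle. Finally it removes the assumption by means of the Chow envelopes of \cite{To}.

We use none of these reductions. In Section \ref{sec1} we write down a resolution of the zero section of $E$. The $Ext$ sheaves then appear as a subquotient of a finite module over a polynomial ring, which proves finiteness. In Section \ref{sec2} we observe that $\Proj\,Sym(H^1(E))$ is proper and representable over the base, and carries a line bundle $\OO(1)$, whether or not $E$ has a global presentation. By Serre's theorem, the coefficients of large index of a given parity are then the direct images of $e^{ih}\cap\gamma$, where $h=c_1(\OO(1))$ and $\gamma$ is a fixed class. As $h$ is nilpotent, this is a polynomial in $i$, and rationality follows. We also get a sharp bound on the order of the poles at $\pm1$.

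Both ingredients are classical. The resolution is an instance of Tate's construction \cite{Ta}, and the operators acting on it are those of Gulliksen \cite{Gu}. The idea of computing $Ext$ by a finite dg-module over the ring of operators comes from Avramov and Buchweitz \cite{AB}, and Pollitz uses it for derived complete intersections in \cite[Prop. 3.3.1]{Po}. The second step is the relative form of the Riemann-Roch formula for a Hilbert polynomial (see \cite[Ch. 18]{Fu}). Our contribution is to show that these two computations suffice, directly on the given stack.

In Section \ref{sec3} we apply the theorem to stable maps. For completeness we also prove there the splitting formula \cite[Prop. 3.1.3]{TV}, which does not depend on rationality. That argument is the one indicated in \cite{TV}, with the details supplied. The Appendix states the standard results that we quote. \\

\textbf{Conventions.} The base field $k$ has characteristic $0$, and degrees are cohomological. Stacks are of finite type over $k$, as in the definition of $\tau$ used in \cite{TV}. Coherent complexes are bounded. Sheaves, dimension, $G_0$ and homology of a derived stack $Y$ are those of its truncation $\tau_0Y$. We write $H_*(Y)=\bigoplus_j H^{BM}_{2j}(Y_{\bar k},\Ql(-j))$.

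\section{Finiteness of the Koszul module}\label{sec1}

In this section we recall the graded module attached to a section, and show that it is of finite type. Until the end of Section \ref{sec2}, $X$ is a quasi-smooth derived Deligne-Mumford stack, $E$ is a perfect complex on $X$ of amplitude contained in $[0,1]$, and $s:\OO_X\to E$ is a morphism.

\subsection{Recollections on derived zero loci}

The algebra $\cS=Sym_{\OO_X}(E^\vee)$ has two augmentations to $\OO_X$, one given by the zero section $e$ and one by $s$. The derived zero locus of $s$ is $Z=\Spec\,(\OO_X\otimes_{\cS}\OO_X)$, where each augmentation is used once. Let $\OO_e$ be $\OO_X$ regarded as an $\cS$-module through $e$. For a complex $M$ on $X$, let $M_s$ be $M$ regarded as an $\cS$-module through $s$.

\begin{df}
The \emph{Koszul module} of $M$ is
$$Kos_s(M):=\uHom_{\cS}(\OO_e,M_s)\simeq \uHom_{\OO_X}(\OO_Z,M).$$
\end{df}

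The second expression makes $Kos_s(M)$ a module over $\OO_Z$. The first makes it a module over $\A=\underline{End}_{\cS}(\OO_e)$. The complex $\A$ is dual to $\OO_e\otimes_{\cS}\OO_e\simeq Sym_{\OO_X}(E^\vee[1])$. The linear term, which is the part of weight one for the scaling action, gives a map $E[-1]\to\A$, and hence a map $H^1(E)\to H^2(\A)$. We will see below that the sections in its image commute. Therefore $H^*(Kos_s(M))$ is a graded module over the underived symmetric algebra
$$\B:=Sym_{H^0(\OO_X)}(H^1(E)),$$
with $H^1(E)$ in degree $2$. This is the module of \cite[\S 2.1]{TV}. Since $H^0(\OO_X)$ acts through $H^0(\OO_Z)$, it is in fact a module over the restriction $\B_Z$ of $\B$ to $\tau_0Z$.

\subsection{A resolution of the zero section}

Locally for the \'etale topology, $X=\Spec\,A$ for a non-positively graded cdga $A$, and $E$ is the fiber of a map $A^a\to A^b$, given by a matrix $(c_{ji})$ with entries in $A^0$. Put $R=H^0(A)$. The algebra $\cS$ is represented by
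$$S=A[x_1,\dots,x_a,y_1,\dots,y_b],\qquad \delta x_i=0,\quad \delta y_j=\sum_i c_{ji}x_i,$$
with $x_i$ in degree $0$ and $y_j$ in degree $-1$. We adjoin variables $\xi_i$ in degree $-1$ and $\eta_j$ in degree $-2$, and set
$$K=S[\xi_1,\dots,\xi_a,\eta_1,\dots,\eta_b],\qquad \delta\xi_i=x_i,\quad \delta\eta_j=y_j-\sum_i c_{ji}\xi_i .$$
As a graded commutative $A$-algebra, $K$ is also free on $\xi_i,\delta\xi_i,\eta_j,\delta\eta_j$. It is thus the tensor product of $A$ with the symmetric algebra of an acyclic complex of $k$-vector spaces, and the map $K\to A$ killing all the variables is a quasi-isomorphism. So $K$ is a semi-free resolution of $\OO_e$ over $S$. Its basis consists of the monomials $\xi^I\eta^\alpha$, with $I\subset\{1,\dots,a\}$ and $\alpha\in\mathbb{N}^b$.

The derivations $\chi_j=\partial/\partial\eta_j$ of $K$ are $S$-linear of degree $2$ and commute with each other. They commute with $\delta$, because no $\eta$ occurs in the formulas for $\delta$. The composite of $\chi_j$ with $K\to A$ is the linear form dual to $\eta_j$ on $K\otimes_SA=A[\xi,\eta]=Sym_A(E^\vee[1])$. Up to sign, the class of $\chi_j$ is therefore the image of the $j$-th basis vector under
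$$R^b\twoheadrightarrow H^1(E)\longrightarrow H^2(\A).$$
This proves the commutativity claimed above. It also shows that the polynomial ring $R[\chi]=R[\chi_1,\dots,\chi_b]$ acts on $H^*(Kos_s(M))$ through its quotient $\B$.

\begin{lem}\label{finite}
If $M$ is a coherent complex on $X$, then $H^*(Kos_s(M))$ is a graded $\B_Z$-module of finite type. This applies in particular to every perfect complex.
\end{lem}

\textit{Proof.} Perfect complexes are coherent because $X$ is quasi-smooth, so that $\OO_X$ is bounded. The assertion is local, and we use the model above. An exact triangle of complexes $M$ gives a long exact sequence of modules over the Noetherian ring $R[\chi]$. By truncating $M$, we may thus assume that it is a finite $R$-module placed in degree $0$.

The complex $Kos_s(M)$ is then $Hom_S(K,M_s)$. There are finitely many monomials $\xi^I\eta^\alpha$ in each degree. Hence the formula
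$$\varphi\longmapsto\Big(\sum_\alpha \varphi(\xi^I\eta^\alpha)\,\frac{\chi^\alpha}{\alpha!}\Big)_{I}$$
identifies $Hom_S(K,M_s)$ with a direct sum of $2^a$ shifted copies of $M\otimes_RR[\chi]$. Under this identification, composition with $\chi_j$ becomes multiplication by $\chi_j$, so the differential is $R[\chi]$-linear. The cohomology is a subquotient of a finite $R[\chi]$-module, and is therefore finite. This description commutes with \'etale base change on $A$, so the cohomology sheaves are also quasi-coherent. \hfill $\Box$ \\

\section{Rationality}\label{sec2}

We now prove that the Hilbert series of a graded module is rational, over any Deligne-Mumford stack. The result on Euler series will follow by combining this with Lemma \ref{finite}.

\subsection{Hilbert series with coefficients in homology}

Let $Y$ be an underived Deligne-Mumford stack and $F$ a coherent sheaf on $Y$. We consider
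$$p:P=\Proj\,Sym(F)\longrightarrow Y.$$
The morphism $p$ is representable and proper, since these conditions can be checked \'etale locally on $Y$. The sheaf $\OO_P(1)$ is invertible, and we put $h=c_1(\OO_P(1))$.

\begin{prop}\label{hilbert}
Let $N$ be a graded $Sym(F)$-module of finite type, with $F$ in degree $1$. For every integer $n\geq0$ with $n>\dim P$, the series
$$(1-u)^n\sum_i\tau_Y[N_i]\,u^i$$
is a Laurent polynomial with coefficients in $H_*(Y)$.
\end{prop}

\textit{Proof.} Let $\widetilde N$ be the coherent sheaf on $P$ associated with $N$. The canonical map $N_i\to Rp_*(\widetilde N(i))$ is an isomorphism for $i\gg0$. Indeed, this can be checked on one affine \'etale cover of $Y$, where it is Serre's theorem (S) of the Appendix. For such $i$, properties (R1) and (R2) of the Appendix give
$$\tau_Y[N_i]=p_*\tau_P[\widetilde N(i)]=p_*\big(e^{ih}\cap\tau_P[\widetilde N]\big).$$
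For $i\gg0$, the coefficient of $u^{i+n}$ in our series is therefore
$$\sum_{r=0}^n(-1)^r\binom nr\tau_Y[N_{i+n-r}]=p_*\big((e^h-1)^n\,e^{ih}\cap\tau_P[\widetilde N]\big).$$
This is zero, because $(e^h-1)^n$ is a multiple of $h^n$ and $n>\dim P$. Since $N_i=0$ for $i\ll0$, only finitely many coefficients are non-zero. \hfill $\Box$ \\

\subsection{The Euler series}

Following \cite{TV}, we denote by $\VV^{(2)}(E[1])_Z$ the derived stack $\Spec\,Sym_{\OO_Z}(E_{|Z}[1])$, with $\Gm$ acting by weight $2$ on $E$. Its truncation is $\Spec\,\B_Z$. The class of a coherent complex is the alternating sum of the classes of its cohomology sheaves. So the group $G_0^{\Gm}(\VV^{(2)}(E[1])_Z)$ is generated by the classes of graded $\B_Z$-modules $N$ of finite type. Direct image to $Z$, followed by $\tau_Z$, defines the homomorphism
$$\psi_Z:G_0^{\Gm}(\VV^{(2)}(E[1])_Z)\longrightarrow H_*(Z)[[t]][t^{-1}],\qquad [N]\longmapsto\sum_i\tau_Z[N_i]\,t^i .$$
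By Lemma \ref{finite}, the following definition from \cite[\S\S 2.1, 2.2]{TV} makes sense.

\begin{df}
The \emph{refined Euler class} of $s$ is
$$\Eu_E(s):=[H^*(Kos_s(\det(E)^{-1}))]\in G_0^{\Gm}(\VV^{(2)}(E[1])_Z).$$
If $d$ is the rank of $E$, the \emph{Euler series} of $s$ is
$$\Eu_E(s;t):=(-1)^d\,Td(E)\,Td(X)^{-1}\cap\psi_Z(\Eu_E(s)).$$
When $Z$ is proper, its degree $Eu_E(s;t)$ is the \emph{global Euler series}.
\end{df}

\begin{thm}\label{main}
Assume that $Z$ is non-empty. Let $\rho$ be the largest dimension of a fiber of $H^1(E)$ at a point of $Z$, and put $n=\dim Z+\rho$. For every $x\in G_0^{\Gm}(\VV^{(2)}(E[1])_Z)$ there is an integer $m\geq0$ such that
$$t^m(1-t^2)^n\,\psi_Z(x)\in H_*(Z)[t].$$
The Euler series, and the global Euler series when $Z$ is proper, are rational functions with a denominator of the same form.
\end{thm}

\textit{Proof.} By additivity we may take $x=[N]$. As $\B_Z$ is generated in degree $2$, the module $N$ is the direct sum of its even and odd parts. Apply Proposition \ref{hilbert} to each part, with $Y=\tau_0Z$, $F=H^1(E)_{|Y}$ and $u=t^2$. The fibers of $p$ have dimension at most $\rho-1$, so that $\dim P<n$, and the first assertion follows. The second follows because cap product with a fixed class and the degree map are linear and do not involve $t$. \hfill $\Box$ \\

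When $Z$ is empty all these series vanish. The reduced Euler number of \cite{TV}, the first non-zero Laurent coefficient of $Eu_E(s;t)$ at $t=-1$, is thus defined whenever $Z$ is proper. We close the section with two special cases. \\

\noindent\textbf{Vector bundles.} Suppose that $E$ is a vector bundle of rank $d$. Then $\OO_Z$ is a Koszul complex, and its self-duality gives $Kos_s(\det(E)^{-1})\simeq\OO_Z[-d]$. The Euler series is a Laurent polynomial. The stack $Z$ is quasi-smooth, with $Td(Z)=Td(X)\,Td(E)^{-1}$, and (R3) gives
\begin{equation}\label{bundle}
\Eu_E(s;-1)=Td(Z)^{-1}\cap\tau_Z[\OO_Z]=[Z]^{vir}.
\end{equation}

\noindent\textbf{An example.} The exponent $n$ cannot be lowered. Take $X=\mathbb{P}^r$, $E=\OO(1)^{\oplus b}[-1]$ with $b\geq1$, and $s=0$. Then $\tau_0Z=X$, $\rho=b$ and $H^*(Kos_s(\OO_X))=\B$. The degree of $\psi_Z[\B]$ is
$$\sum_{i\geq0}\binom{i+b-1}{b-1}\binom{i+r}{r}\,t^{2i}.$$
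The coefficient of $t^{2i}$ is a polynomial in $i$ of degree $r+b-1$. The poles at $t=\pm1$ therefore have order exactly $r+b=n$.

\section{Applications}\label{sec3}

In this section we return to the setting that motivated the theorem. Now $X$ is a smooth and proper variety with a vector field $\nu$. As in \cite{TV}, the derived stacks of stable maps $\RMgn_{g,n}(X,\beta)$ are taken to be proper, which holds when $X$ is projective (see \cite{BM}).

\subsection{Counting trajectories}

The field $\nu$ is an automorphism of $X\times\Spec\,k[\epsilon]$, with $\epsilon^2=0$, which reduces to the identity. Composing stable maps with it defines the induced vector field $\nu_{g,n}$ on $\RMgn_{g,n}(X,\beta)$. This is a quasi-smooth derived Deligne-Mumford stack (see \cite{STV}), so its tangent complex $E$ has amplitude $[0,1]$. Theorem \ref{main} applies to $s=\nu_{g,n}$, and the Euler series of $\nu_{g,n}$ is rational for all $g$, $n$ and $\beta$. For $(g,n)=(0,2)$ this gives the rationality of the bivectors $\widetilde{d_\beta}$ of \cite[\S 3.1]{TV}. For $(g,n)=(1,0)$ it gives that of the coefficients $N_\beta$ of the Zeta function of \cite[\S 3.2]{TV}.

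\subsection{The splitting formula}

Assume that $X$ is convex and that the zeros of $\nu$ are isolated and simple. After extending scalars to $\bar k$, the derived zero locus of $\nu$ is a finite set $I$ of reduced points.

The stacks $\M_n(\beta)=\RMgn_{0,n}(X,\beta)$ are smooth. The derived zero locus $Z_n(\beta)$ of $\nu_{0,n}$ is thus quasi-smooth of virtual dimension $0$, and evaluation maps it to $I^n$. Let $\langle i_1,\dots,i_n\rangle_\beta$ be the degree of the virtual class of the open and closed part lying over $(i_1,\dots,i_n)$. For $n=1,2,3$ these numbers are the entries of the tensors $e_\beta$, $d_\beta$, $f_\beta$ of \cite{TV}. For $d_\beta$, which is defined there as $\widetilde{d_\beta}(-1)$, this is formula \eqref{bundle}.

Let $\M^\infty_\beta$ be the stack of two-pointed stable maps of genus $0$ and class $\beta$, whose curve is presented as two curves glued at a point. A map from a glued curve is a pair of maps agreeing at the gluing point. So $\M^\infty_\beta$ is the disjoint union of the stacks
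$$\M_q(\beta_1)\times_X\M_{q'}(\beta_2),\qquad \beta_1+\beta_2=\beta,\quad (q,q')\in\{(2,2),(1,3),(3,1)\}.$$
Let $W_\beta$ be the derived zero locus of the vector field induced by $\nu$ on $\M^\infty_\beta$. We write $d^\infty_\beta(i,l)$ for the degree of the virtual class of its part over $(i,l)\in I^2$.

\begin{prop}
The number $d_\beta^\infty(i,l)$ is equal to
$$\sum_{\beta_1+\beta_2=\beta}\ \sum_{j\in I}\Big(\langle i,j\rangle_{\beta_1}\langle j,l\rangle_{\beta_2}+\langle j\rangle_{\beta_1}\langle j,i,l\rangle_{\beta_2}+\langle i,l,j\rangle_{\beta_1}\langle j\rangle_{\beta_2}\Big).$$
That is, $d^\infty_\beta=\sum_{\beta_1+\beta_2=\beta}(d_{\beta_1}.d_{\beta_2}+e_{\beta_1}.f_{\beta_2}+f_{\beta_1}.e_{\beta_2})$.
\end{prop}

\textit{Proof.} The derived zero locus of a vector field on $Y$ is $Y\times_{TY}Y$, where $TY=\mathbf{Map}(\Spec\,k[\epsilon],Y)$. Its formation therefore commutes with fiber products of stacks carrying compatible vector fields. Our vector fields all come from one infinitesimal automorphism of $X$, so they are compatible with evaluation and gluing. Hence $W_\beta$ is the disjoint union of the stacks $Z_q(\beta_1)\times_IZ_{q'}(\beta_2)$. As $I$ is discrete and reduced, each of these is a disjoint union, over the image $j\in I$ of the gluing point, of products of quasi-smooth stacks. The virtual class of a product is the product of the virtual classes. Taking degrees over $(i,l)$ gives the formula. \hfill $\Box$ \\

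\section{Appendix: Serre's theorem and Riemann-Roch}

We state here the quoted results. Theorem \ref{main} depends only on (S), (R1) and (R2). \\

\noindent (S) Let $R$ be a Noetherian ring and $B$ a graded algebra with $B_0=R$, generated by finitely many elements of degree $1$. Let $N$ be a graded $B$-module of finite type. For $i\gg0$, the map $N_i\to H^0(\Proj\,B,\widetilde N(i))$ is bijective and the higher cohomology of $\widetilde N(i)$ vanishes (\cite[2.2.1 and 2.3.1]{EGA}). \\

Let $Y$ be a Deligne-Mumford stack of finite type over $k$. The summand of $H_*(Y)$ of index $j$ vanishes unless $0\leq j\leq\dim Y$, and cap product with a first Chern class lowers $j$ by one. The Riemann-Roch transformation $\tau_Y:G_0(Y)\to H_*(Y)$ has the following properties. For schemes, (R1) and (R2) are part of \cite[Thm. 18.3]{Fu}; for stacks, see \cite[\S 6.3]{Kh2} and \cite{Kh1}. \\

\noindent (R1) If $p:P\to Y$ is proper and representable, then $\tau_Y\circ Rp_*=p_*\circ\tau_P$. \\

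\noindent (R2) If $L$ is a line bundle on $Y$, then $\tau_Y(L\otimes x)=e^{c_1(L)}\cap\tau_Y(x)$ for all $x\in G_0(Y)$. \\

\noindent (R3) If $Y$ is a quasi-smooth derived stack, then $[Y]^{vir}=Td(Y)^{-1}\cap\tau_Y[\OO_Y]$, where $Td(Y)$ is the Todd class of the tangent complex (\cite[Thm. 6.12]{Kh2}). \\

The first two properties are also needed in \cite{TV}: the module property (R2) in the reduction to a line bundle, and the covariance (R1) in the descent from a Chow envelope.

\begin{thebibliography}{EGA}

\bibitem[AB]{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra \textbf{230} (2000), 24--67.

\bibitem[AG]{AG} D. Arinkin and D. Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. (N.S.) \textbf{21} (2015), 1--199.

\bibitem[BM]{BM} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and Gromov-Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

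\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gu]{Gu} T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem[Kh1]{Kh1} A.~A. Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332 (first version entitled \emph{Virtual fundamental classes of derived stacks I}).

\bibitem[Kh2]{Kh2} A.~A. Khan, \emph{K-theory and G-theory of derived algebraic stacks}, Jpn. J. Math. \textbf{17} (2022), 1--61; arXiv:2012.07130.

\bibitem[Po]{Po} J. Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, arXiv:1912.12009.

\bibitem[STV]{STV} T. Sch\"urg, B. To\"en and G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. \textbf{702} (2015), 1--40.

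\bibitem[Ta]{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem[To]{To} B. To\"en, \emph{Th\'eor\`emes de Riemann-Roch pour les champs de Deligne-Mumford}, K-Theory \textbf{18} (1999), 33--76.

\bibitem[TV]{TV} B. To\"en and G. Vezzosi, \emph{Foliations and stable maps}, arXiv:2202.09174.

\end{thebibliography}

\end{document}
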